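\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{geometry}
\usepackage{palatino}
\usepackage[T1]{fontenc}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[colorlinks]{hyperref}
\hypersetup{linkcolor=[rgb]{.7,0,0},citecolor=[rgb]{0,.5,0}}

\newcommand{\EFone}{\textup{EF1}}
\newcommand{\EFX}{\textup{EFX}}
\newcommand{\MMS}{\textup{MMS}}
\newcommand{\SeedAndFill}{\textup{\textsc{Seed-and-Fill}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{Three Halves Suffice: A Short Proof of \EFone{} with Ordinal-\MMS{}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hosseini and Pathak recently showed that additive goods can always be divided among $n$ agents so that the allocation is envy-free up to one good (\EFone{}) and gives each agent her $1$-out-of-$\lfloor\varphi n\rfloor$ maximin share, where $\varphi$ is the golden ratio. We give a short proof of their theorem, consisting of one matching, one bag-filling procedure, and one counting argument. The proof also improves $\lfloor\varphi n\rfloor$ to $\lfloor 3n/2\rfloor$ and yields a polynomial-time algorithm.
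\end{abstract}

\section{Introduction}

An agent who receives a bundle of indivisible goods can judge it in two ways. She can compare it with the bundles of the others, or she can compare it with a benchmark that depends only on her own valuation. Envy-freeness up to one good (\EFone{}) is a standard requirement of the first kind, and it can always be met \citep{LMMS04,B11}. The maximin share (\MMS{}) is a standard benchmark of the second kind \citep{B11}, and it cannot always be met \citep{KPW18}. Its ordinal relaxation, the $1$-out-of-$d$ maximin share, is the largest value that an agent can place in each of $d\ge n$ disjoint bundles.

The two requirements are hard to combine. Ordinal guarantees are usually proved by reducing to instances in which all agents rank the goods alike, and this reduction loses control of envy. \citet{HP26} worked with the original valuations instead. They proved that every additive instance has a complete allocation that is \EFone{} and ($1$-out-of-$D(n)$)-\MMS{}, where
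\begin{equation}
    D(n)\coloneqq\left\lceil\frac{n-1+\sqrt{5n^2-6n+5}}{2}\right\rceil
    \le\lfloor\varphi n\rfloor,
    \qquad \varphi=\frac{1+\sqrt5}{2}.
    \label{eq:D}
\end{equation}
Their proof runs a divider procedure in one of two modes, supports it with three packing lemmas, and has a separate argument for agents whose shares follow from \EFone{} alone. The golden ratio arises from balancing two parameters across these parts. This leads to our question: \emph{Is there a single direct argument that serves all agents at once?}

\subsection{Contributions}

\paragraph{A short proof of a stronger bound.}
We prove that every additive instance has a complete allocation that is \EFone{} and ($1$-out-of-$\lfloor3n/2\rfloor$)-\MMS{} (Theorem~\ref{thm:main}). We have $\lfloor3n/2\rfloor\le D(n)$ for every $n$, with strict inequality for all $n\ge10$, so the golden-ratio theorem follows in full (Corollary~\ref{cor:golden}). The proof has no dividers, no packing lemmas, no parameters to choose, and no special treatment of small $n$. It relies only on Hall's theorem and envy-cycle elimination, and we include a proof of the latter.

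The main idea is to use Hall's theorem to split the agents into two groups that can then be served together. Each agent in the first group reserves a good worth at least half her share. The goods that are this valuable to the second group number at most $n$, so they can be placed in different bags. One round of bag filling now serves both groups, provided that contested bags are awarded in the right order.

\paragraph{Polynomial time.}
Our counting argument gives an easily checked condition under which an agent's target is met. Binary search on this condition replaces the computation of maximin shares and gives a polynomial-time algorithm (Proposition~\ref{prop:poly}). These results answer both questions that \citet{HP26} leave open for general additive valuations. We do not consider their separate result on bivalued valuations.

\subsection{Related Work}

\paragraph{Maximin share guarantees.}
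Without any envy requirement, $1$-out-of-$d$ shares can be guaranteed for $d=2n-2$ \citep{AS22}, for $d=\lfloor3n/2\rfloor$ \citep{HSS22}, and for $d=4\lceil n/3\rceil$ \citep{AGST24}. \citet{HSS22} also give a polynomial-time algorithm for $d=\lceil3n/2\rceil$.

\paragraph{Simultaneous fairness guarantees.}
\citet{AR25} combine \EFone{} with $2/3$-\MMS{}. \citet{F25} extends their approach to the residual maximin share, and \citet{AAM26} develop polynomial-time versions based on computable thresholds. For ordinal shares, \citet{AR26} obtain \EFone{} with $d=\lceil3n/2\rceil$ when the agents agree on which $n$ goods are the most valuable, and with $d=4\lceil n/3\rceil$ when they agree on the whole ranking. The closest result to ours, and the best previous bound that we know of for unrestricted additive valuations, is that of \citet{HP26}.

\paragraph{Origins of the techniques.}
Most of our tools have been used before. From \citet{HP26} we take \emph{anchors}, their choice by welfare maximization, and the observation that an agent's own anchor compensates for one extra good in another bundle. Our weights are a variant of their capped values. \citet{GHSSY18}, in their $3/4$-\MMS{} algorithm, match valuable goods so that unmatched agents find the matched goods small (see also \citealp{KPW18,AS22}), and they use an acyclic envy relation to set priorities in bag filling. Reversing the order of the agents after their first goods also appears in \citet{AMN20}. Starting each bag with a valuable good and letting served agents trade up follows the algorithm of \citet{AR26} for ordered instances, which builds on \citet{AR25}. Replacing a share by a computable threshold is done by \citet{HSS22} and \citet{AAM26}. What we add is the joint use of private anchors and shared seeds (Lemma~\ref{lem:anchors}), and a count that covers both groups of agents (Lemma~\ref{lem:upper}).

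\section{Preliminaries}

\paragraph{Problem instance.}
There is a set $N$ of $n\ge1$ agents and a set $M$ of $m$ goods. Agent $i$ has a value $v_i(g)\ge0$ for each good $g$, and $v_i(B)=\sum_{g\in B}v_i(g)$ for $B\subseteq M$. An \emph{allocation} $A=(A_i)_{i\in N}$ gives the agents pairwise disjoint bundles. It is \emph{complete} if these bundles cover $M$.

\paragraph{Envy-based fairness notions.}
Agent $i$ \emph{envies} agent $j$ if $v_i(A_j)>v_i(A_i)$. The allocation is \EFone{} if, whenever $i$ envies $j$, some $g\in A_j$ satisfies $v_i(A_j\setminus\{g\})\le v_i(A_i)$.

\paragraph{Share-based fairness notions.}
Let $\mu_i^d$ be the maximum of $\min_k v_i(P_k)$ over all partitions $(P_1,\ldots,P_d)$ of $M$ into $d$ possibly empty parts. An allocation is ($1$-out-of-$d$)-\MMS{} if $v_i(A_i)\ge\mu_i^d$ for all $i$. Merging two parts shows that $\mu_i^{d+1}\le\mu_i^d$, so a smaller $d$ gives a stronger guarantee.

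\paragraph{Graphs and matchings.}
We use Hall's theorem in the following form. If no matching of a bipartite graph covers one side, then that side has a subset $Z$ with fewer than $|Z|$ neighbors. The matching or the subset can be found in polynomial time.

\section{Additive Valuations}
\label{sec:additive}

Throughout this section, $d\coloneqq\lfloor3n/2\rfloor$, so that $2d\ge3n-1$. Each agent $i$ has a \emph{target} $t_i\ge0$. For the existence theorem we will take $t_i=\mu_i^d$.

\paragraph{Overview of the construction.}
We sort the goods into \emph{anchors}, which are reserved for particular agents, \emph{seeds}, which start off $n$ bags, and \emph{fillers}, which are added to the bags one at a time. Each agent is to receive one bag, together with her anchor if she has one. The rule for awarding bags gives \EFone{} directly.

To see that the fillers do not run out too early, we let an agent without a bag measure the goods in a suitable unit $\delta$. Each part of her maximin partition weighs at least two units, so the total is at least $3n-1$. On the other hand, every other agent accounts for at most three units, and she herself accounts for fewer than two.

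\subsection{Choosing Anchors and Seeds}

Call a good $g$ \emph{large} for agent $i$ if $v_i(g)\ge t_i/2$.

\begin{lemma}
\label{lem:anchors}
We can number the agents $1,\ldots,n$, choose $y\in\{0,\ldots,n\}$, and partition $M$ into anchors $f_1,\ldots,f_y$, at most $n$ seeds, and fillers, so that the following hold.
\begin{enumerate}
    \item[(a)] If $i\le y$, then $f_i$ is large for $i$, and $v_i(g)\le v_i(f_i)$ whenever $g$ is a filler or an anchor $f_j$ with $j>i$.
    \item[(b)] If $i>y$, then every good that is large for $i$ is a seed.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Z\subseteq N$, let $\Gamma(Z)$ be the set of goods that are large for some agent in $Z$. Start with $X=\varnothing$. If the agents in $N\setminus X$ cannot be matched to large goods outside $\Gamma(X)$, Hall's theorem gives $Z\subseteq N\setminus X$ with $|\Gamma(Z)\setminus\Gamma(X)|<|Z|$. Add $Z$ to $X$ and repeat. Each step enlarges $X$ and preserves $|\Gamma(X)|\le|X|$. When the process stops, possibly with $X=N$, let the seeds be the goods in $\Gamma(X)$. There are at most $n$ of them.

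Among the matchings of $N\setminus X$ to large non-seed goods, take one that maximizes $\sum_i v_i(f_i)$, where $f_i$ is the good matched to $i$. The remaining goods are the fillers. No agent in $N\setminus X$ prefers a filler to her anchor, and no cycle of these agents exists in which each prefers the next one's anchor to her own. In either case, an exchange would keep the anchors large and increase the sum. We can therefore number these agents $1,\ldots,y$ so that none prefers the anchor of a higher-numbered agent. This gives (a). Numbering the agents in $X$ last gives (b).
\end{proof}

Put $F_i\coloneqq\{f_i\}$ for $i\le y$, and $F_i\coloneqq\varnothing$ for $i>y$.

\subsection{\SeedAndFill{}: An \EFone{} Bag-Filling Procedure}

The procedure keeps $n$ bags, and each agent holds at most one of them. A bag that nobody holds is \emph{open}. We say that agent $i$ \emph{wants} a set of goods $B$ if
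\begin{itemize}
    \item she holds no bag and $v_i(F_i)+v_i(B)\ge t_i$, or
    \item she holds a bag $B_i$ and $v_i(B)>v_i(B_i)$.
\end{itemize}
Algorithm~\ref{alg:fill} adds a filler only when no open bag is wanted. A wanted bag goes to the \emph{highest-numbered} agent who wants it. Thus, the order that favored low numbers for anchors is reversed for bags.

\begin{algorithm}[t]
\caption{\SeedAndFill{}}
\label{alg:fill}
\begin{algorithmic}[1]
\REQUIRE Targets $(t_i)_{i\in N}$, with the numbering and partition from Lemma~\ref{lem:anchors}
\STATE Create $n$ open bags and put the seeds in distinct bags
\WHILE{some agent holds no bag}
    \IF{some open bag $B$ is wanted by some agent}
        \STATE The highest-numbered agent who wants $B$ takes it. Her previous bag, if any, becomes open and keeps its contents.
    \ELSIF{an unused filler remains}
        \STATE Add one unused filler to any open bag
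    \ELSE
        \STATE \textbf{fail}
    \ENDIF
\ENDWHILE
\RETURN $A_i\coloneqq F_i\cup B_i$ for each agent $i$, where $B_i$ is the bag she holds
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:invariants}
The procedure stops, and at all times the following hold.
\begin{enumerate}
    \item[(i)] No agent $i$ wants a bag held by an agent $j<i$.
    \item[(ii)] If $g$ is the last filler added to a bag $B$, then no agent wants $B\setminus\{g\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An agent takes only bags that she wants, and a bag does not change while it is held. Hence, once she does not want a set, she never wants it again. Statement (i) is true when $j$ takes the bag, and (ii) is true when $g$ is added, so both remain true.

Fillers are added at most $m$ times, so at most $n+m$ different sets ever appear as bags. No agent takes the same set twice. Hence, there are at most $m+n(n+m)$ steps.
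\end{proof}

\begin{lemma}
\label{lem:ef1}
If the procedure does not fail, then $A$ is \EFone{} and $v_i(A_i)\ge t_i$ for every $i$.
\end{lemma}

\begin{proof}
An agent's first bag meets her target together with $F_i$, and later bags are better. For \EFone{}, consider agents $i\ne j$.

If $j<i$, Lemma~\ref{lem:invariants}(i) gives $v_i(B_j)\le v_i(B_i)$, so it suffices to remove $j$'s anchor, if she has one. If $j>i$, then $v_i(F_j)\le v_i(F_i)$ by Lemma~\ref{lem:anchors}(a). If $B_j$ contains a filler, remove the last one added. Otherwise, remove its seed, if it has one. What remains of $B_j$ is worth at most $v_i(B_i)$, by Lemma~\ref{lem:invariants}(ii) or because it is empty. So what remains of $A_j$ is worth at most $v_i(F_i)+v_i(B_i)=v_i(A_i)$.
\end{proof}

\subsection{Why Does Every Agent Get a Bag?}

Fix an agent $i$ and numbers $t$ and $\delta$ with $0<\delta\le t/2$. Define the \emph{weight} of a good by
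\[
    w(g)=w_{i,t,\delta}(g)\coloneqq
    \begin{cases}
        v_i(g) & \text{if } v_i(g)\le\delta,\\
        \delta & \text{if } \delta\le v_i(g)\le t-\delta,\\
        2\delta-(t-v_i(g)) & \text{if } t-\delta\le v_i(g)\le t,\\
        2\delta & \text{if } t\le v_i(g),
    \end{cases}
\]
and extend $w$ additively to sets. In words, we cap the value at $t$ and cut out the part between $\delta$ and $t-\delta$. Note that $w(g)\le v_i(g)$ and $w(g)\le2\delta$ for every good, and that $w(g)\le\delta$ whenever $v_i(g)\le t-\delta$.

\begin{lemma}
\label{lem:lower}
If $t\le\mu_i^d$, then $w(M)\ge(3n-1)\delta$.
\end{lemma}

\begin{proof}
The goods can be split into $d$ parts worth at least $t$ each. Since $2d\ge3n-1$, it suffices to show that each part $P$ weighs at least $2\delta$. If no good in $P$ is worth more than $\delta$, then $w(P)=v_i(P)\ge t\ge2\delta$. Otherwise, take $g\in P$ with $v_i(g)>\delta$. Then
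\[
    w(g)=2\delta-r,\qquad\text{where } r\coloneqq\min\bigl\{\delta,\,\max\{0,t-v_i(g)\}\bigr\}.
\]
The set $P\setminus\{g\}$ is worth at least $r$. Either its weight equals its value, or it contains a good of weight at least $\delta\ge r$. In both cases, $w(P\setminus\{g\})\ge r$.
\end{proof}

\begin{lemma}
\label{lem:upper}
Suppose that the procedure fails while agent $i$ holds no bag. Let
\[
    \tau\coloneqq t_i-v_i(F_i),\qquad \delta\coloneqq\min\{\tau,\,t_i/2\}.
\]
Then $\delta>0$, and the weights $w=w_{i,t_i,\delta}$ satisfy $w(M)<(3n-1)\delta$.
\end{lemma}

\begin{proof}
The sets that $i$ does not want are those with $v_i(B)<\tau$. There is an open bag and she does not want it, so $\tau>0$ and hence $\delta>0$. Lemma~\ref{lem:anchors} gives the following.
\begin{itemize}
    \item If $i\le y$, then $\tau=\delta$ and $v_i(f_i)=t_i-\delta$. Thus $w(F_i)=\delta$, and every filler and every anchor $f_j$ with $j>i$ weighs at most $\delta$.
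    \item If $i>y$, then $\tau=t_i=2\delta$ and $w(F_i)=0$. Every filler and every anchor is worth less than $\delta$, and so weighs at most $\delta$.
\end{itemize}
In both cases, fillers weigh at most $\delta$, and
\begin{equation}
    w(F_j)\le w(F_i)\le\delta\quad\text{for } j>i,
    \qquad
    w(F_j)\le w(F_i)+\delta\quad\text{for } j<i.
    \label{eq:anchor-weights}
\end{equation}
In both cases we also have $w(F_i)+\tau=2\delta$. Since weight never exceeds value,
\begin{equation}
    w(F_i)+w(B)<2\delta\qquad\text{for every set $B$ that $i$ does not want.}
    \label{eq:unwanted}
\end{equation}

For the purpose of counting, pair the open bags with the agents who hold none. Let $B_j$ be the bag that $j$ holds or is paired with. All fillers have been used, so the sets $A_j\coloneqq F_j\cup B_j$ partition $M$. We bound their weights using \eqref{eq:anchor-weights} and \eqref{eq:unwanted}, keeping in mind that $i$ wants no open bag.
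\begin{itemize}
    \item The bag $B_i$ is open, so $w(A_i)<2\delta$.
    \item If $j<i$, then $B_j$ is open or held by $j$. By Lemma~\ref{lem:invariants}(i), agent $i$ does not want it, so $w(A_j)\le\delta+w(F_i)+w(B_j)<3\delta$.
    \item If $j>i$ and $B_j$ contains a filler, let $g$ be the last one added. By Lemma~\ref{lem:invariants}(ii), $w(A_j)\le w(F_i)+w(B_j\setminus\{g\})+w(g)<3\delta$.
    \item If $j>i$ and $B_j$ contains no filler, then $|B_j|\le1$, so $w(A_j)\le\delta+2\delta$.
\end{itemize}
Summing gives $w(M)<2\delta+3(n-1)\delta=(3n-1)\delta$.
\end{proof}

\subsection{The Three-Halves and Golden-Ratio Bounds}

Leftover fillers are handed out by envy-cycle elimination. Appendix~\ref{app:details} recalls the standard proof.

\begin{lemma}[\citealp{LMMS04}]
\label{lem:completion}
From any \EFone{} allocation, one can compute in polynomial time a complete \EFone{} allocation in which no agent is worse off.
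\end{lemma}

\begin{theorem}
\label{thm:main}
For additive valuations, there is always a complete allocation that is \EFone{} and \textup{($1$-out-of-$\lfloor3n/2\rfloor$)}-\MMS{}.
\end{theorem}

\begin{proof}
Run \SeedAndFill{} with $t_i=\mu_i^d$. It does not fail, since Lemmas~\ref{lem:lower} and~\ref{lem:upper} would then contradict each other. By Lemma~\ref{lem:ef1}, its output is \EFone{} and meets every target. Now apply Lemma~\ref{lem:completion}.
\end{proof}

\begin{corollary}[\citealp{HP26}, Theorem~1]
\label{cor:golden}
With $D(n)$ as in \eqref{eq:D}, we have $\lfloor3n/2\rfloor\le D(n)\le\lfloor\varphi n\rfloor$. Hence, every additive instance has a complete \EFone{} allocation that is \textup{($1$-out-of-$D(n)$)}-\MMS{} and \textup{($1$-out-of-$\lfloor\varphi n\rfloor$)}-\MMS{}.
\end{corollary}

\begin{proof}
Let $\Delta\coloneqq\sqrt{5n^2-6n+5}$. Since $\Delta^2-(2n-1)^2=(n-1)^2+3>0$, we have $D(n)>3n/2-1$, which gives the lower bound. For $n\ge3$, we have $(\sqrt5\,n-1)^2-\Delta^2=(6-2\sqrt5)n-4>0$, so $D(n)<(n+1+\Delta)/2<\varphi n$. Also, $D(1)=1=\lfloor\varphi\rfloor$ and $D(2)=3=\lfloor2\varphi\rfloor$. The last claim follows from Theorem~\ref{thm:main}, because shares do not increase with the number of parts.
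\end{proof}

For $n\ge10$, we have $\Delta^2-(2n+1)^2=n^2-10n+4>0$. Thus $D(n)>3n/2$, and Theorem~\ref{thm:main} is strictly stronger than the corollary.

\subsection{Computing the Allocation}

The shares $\mu_i^d$ are hard to compute, but the proof uses them only through Lemma~\ref{lem:lower}. We can test the conclusion of that lemma directly.

\begin{proposition}
\label{prop:poly}
For rational values given in binary, an allocation as in Theorem~\ref{thm:main} can be found in polynomial time.
\end{proposition}

\begin{proof}
Scale the values to integers, so that each $\mu_i^d$ is an integer. Call an integer $t\ge0$ \emph{safe} for $i$ if $t=0$, or if $w_{i,t,\delta}(M)\ge(3n-1)\delta$ for every $\delta$ in
\[
    \{t/2\}\cup\{\,t-v_i(g): g\in M,\ t/2\le v_i(g)<t\,\}.
\]
Safety can be tested in polynomial time. For $t=t_i$, this set contains the number $\delta$ from Lemma~\ref{lem:upper}. So the procedure does not fail if all targets are safe.

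The integer $0$ is safe. The integer $t=v_i(M)+1$ is not, since $\delta=t/2$ gives $w(M)\le v_i(M)<2\delta\le(3n-1)\delta$. Run a binary search that keeps its lower end safe and its upper end unsafe. It finds a safe $t_i$ such that $t_i+1$ is unsafe, and this does not require safety to be monotone. By Lemma~\ref{lem:lower}, $t_i+1>\mu_i^d$, so $t_i\ge\mu_i^d$.

Run the construction with these targets. Lemma~\ref{lem:anchors} takes at most $n$ applications of Hall's theorem, one maximum-weight matching, and a topological sort. \SeedAndFill{} takes at most $m+n(n+m)$ steps. Lemmas~\ref{lem:ef1} and~\ref{lem:completion} finish the proof.
\end{proof}

\section{Conclusion and Future Directions}

Bag filling with anchors and seeds gives \EFone{} together with ($1$-out-of-$\lfloor3n/2\rfloor$)-\MMS{} for all additive instances, in polynomial time. Two guarantees of \citet{AR26} for restricted instances go beyond what we prove. Can their bound $4\lceil n/3\rceil$ be reached together with \EFone{} when the agents rank the goods differently? And does every additive instance have a partial allocation that is ($1$-out-of-$\lceil3n/2\rceil$)-\MMS{} and envy-free up to \emph{any} good?

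\appendix

\section{Missing Details from Section~\ref{sec:additive}}
\label{app:details}

\begin{proof}[Proof of Lemma~\ref{lem:completion}]
Suppose that some good is unallocated. If some agent is envied by nobody, give her the good. Removing it again eliminates any envy toward her, so the allocation stays \EFone{}. If every agent is envied, there is a cycle of agents in which each envies the next. Let each agent on the cycle take the next one's bundle. The collection of bundles is the same and nobody is worse off, so \EFone{} is preserved. Each such rotation lowers the number of envious pairs, so at most $n^2$ rotations occur before the next good is given out.
\end{proof}

\end{document}
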